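# Boundary Conditions, Noncommutativity and the Recovery of the Background in Open String Theory

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and Overview

An open string ending on a D-brane obeys mixed boundary conditions when a two-form $B$ is present. For constant fields these conditions make the endpoint coordinates noncommutative, with a bracket $\theta$ equal to the antisymmetric part of $(g+B)^{-1}$ [1–3]. The thesis of Ghosh Hazra [4], building on [5, 6], obtains this structure for bosonic and fermionic strings by adapting the basic brackets to the boundary conditions. Its target space is flat and its two-form is constant. A recent derivation for constant fields by covariant phase space methods is given in [7].

Curved backgrounds are harder, because $\theta$ then fails the Jacobi identity in general. Canonical brackets have been found to first order in derivatives of the background [8, 9] and for short, nearly straight strings [10, 11]. Disc correlators give a nonassociative product, again in a derivative expansion [12, 13]. Exact results exist for group manifolds [14], and the Jacobi identity can be restored abstractly by enlarging the algebra [15]. We know of no computation of the iterated brackets of the string itself in a general background.

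Here we compute all of them, with no expansion in curvature or flux. Schomerus proposed reading the geometry of a brane from its boundary operator algebra [2]. We prove that, under a generic condition, the endpoint brackets determine even the geometry of the space *around* the brane.

The analysis is classical. As with the basic brackets of [4], the Virasoro constraints are not imposed. The background need not satisfy any field equation.

### 1.1 Structure of the paper

- In section 2 we construct the brackets compatible with the boundary conditions in an arbitrary background, by the method of Peierls [16, 17].

- In section 3 we show that every iterated endpoint bracket has a short-time limit, and we give a finite algebraic formula for it (Result A). The formula uses the description of a connection by infinitesimal parallelograms [18].

- In section 4 we evaluate the lowest brackets. Two insertions reproduce the known $\theta$. Three insertions show how the Jacobi identity is restored. Four insertions are the first to detect the embedding of the brane (Result B).

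- In section 5 we prove the main result. If the extrinsic curvature spans the normal directions, the endpoint brackets determine $g$ and $B$ to infinite order along the brane, up to diffeomorphisms and gauge transformations (Result C).

Section 5 borrows three ideas from inverse problems: higher order linearisation [19], boundary determination in normal coordinates [20], and Alessandrini's identity [21]. The closest theorem we know is that of Muñoz-Thon [22], who recovers the Taylor series of a target metric from the Dirichlet-to-Neumann map of harmonic maps. There the boundary values are prescribed in all target directions. Here only functions on the brane are observed, and the transverse data must themselves be generated by brackets.

## 2 The open string in a curved background

We first fix the notation and construct the bracket. All fields are smooth and all statements are local.

### 2.1 Action and boundary conditions

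Let $M$ carry a metric $g$ of any signature and a two-form $B$, which includes the field strength on the brane. Put $E=g+B$ and $H=dB$. The end $\sigma=0$ lies on a submanifold $Q$, and the restrictions of $g$ and $E$ to $Q$ are assumed nondegenerate. The end $\sigma=\pi$ obeys a condition of the same kind and will play no role.

Any Lorentzian world-sheet metric with timelike boundary has local null coordinates $u=\tau-\sigma$, $v=\tau+\sigma$ in which the boundary is $u=v$. By Weyl invariance the Polyakov action, with $2\pi\alpha'=1$, is then

$$S=\int du\,dv\;E_{\mu\nu}(X)\,p^\mu q^\nu,\qquad p=\partial_uX,\quad q=\partial_vX. \tag{2.1}$$

The equation of motion is

$$\partial_u\partial_vX+\Gamma(p,q)=0,\qquad \Gamma^\lambda_{\alpha\beta}=\tfrac12g^{\lambda\mu}\left(\partial_\alpha E_{\mu\beta}+\partial_\beta E_{\alpha\mu}-\partial_\mu E_{\alpha\beta}\right). \tag{2.2}$$

The connection $\nabla_VW=\partial_VW+\Gamma(V,W)$ preserves $g$ and has torsion $-H$. The boundary term in $\delta S$ is $\int d\tau\,\Lambda_\mu\delta X^\mu$, where

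$$\Lambda=Eq-E^Tp=gX'+B\dot X .$$

Choose coordinates $x^a$ on $Q$ and an orthonormal normal frame with constant metric $\eta_{mn}$. Let $(x^a,y^m)$ be the resulting Fermi coordinates and put $Y=y^m\partial_m$. With $s_t(x,y)=(x,ty)$, the one-form $\varpi=\int_0^1t^{-1}s_t^*(\iota_YB)\,dt$ vanishes on $Q$. The gauge transformation $B\to B-d\varpi$ sets $\iota_YB=0$. Together with the Gauss lemma this gives

$$E(Y,\cdot)=E(\cdot,Y)=\eta_{mn}y^mdy^n. \tag{2.3}$$

In particular $E_{am}=E_{ma}=0$ and $E_{mn}=\eta_{mn}$ on $Q$. The boundary conditions are $y^m=0$ and $\Lambda_a=0$.

Let $P^{ab}$ be the inverse of $E_{ab}$ on $Q$. For functions on $Q$ define

$$f_1\circ f_2=P^{ab}\,\partial_af_1\,\partial_bf_2,\qquad L_f=P^Tdf,\qquad R_f=P\,df .$$

Also put $\rho=2P^Tg$ and $\bar\rho=2Pg$ on tangent vectors, and let both annihilate normal vectors. For an endpoint on $Q$ the boundary conditions are equivalent to either of

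$$\dot X=\rho\,q,\qquad \dot X=\bar\rho\,p. \tag{2.4}$$

Thus $p=(\rho-1)q$ at the boundary, and $\rho-1$ is invertible.

The extrinsic curvature $K(V,W)$ is the normal part of $\nabla_VW$ for $V,W$ tangent to $Q$. Its symmetric part is the second fundamental form and its antisymmetric part is $-\frac12H^m{}_{ab}$. For a normal vector $N$ and any vector $Z$ at a point of $Q$, metric compatibility and the definition of $\rho$ give

$$g(\Gamma(V,N),W)=-g(N,K(V,W)),\qquad df(\rho Z)=2g(Z,R_f). \tag{2.5}$$

### 2.2 Brackets compatible with the boundary conditions

Phase space consists of the solutions of (2.2) that obey the boundary conditions. It carries the closed two-form

$$\omega(\xi,\zeta)=\int d\sigma\,(\xi^\mu\delta_\zeta\Pi_\mu-\zeta^\mu\delta_\xi\Pi_\mu),\qquad \Pi=g\dot X+BX'.$$

We use *tangential* observables $\int\varphi(\tau)f(x(\tau))\,d\tau$, *normal* observables $\int\chi^m(\tau)\Lambda_m(\tau)\,d\tau$, and their sums. Test functions are supported in $(-2,2)$. The differential of such an observable is

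$$dO(\zeta)=\int d\tau\,(j_a\zeta^a+\chi^m\delta_\zeta\Lambda_m),\qquad j=\varphi\,df .$$

Let $\xi^{\rm ret}$ and $\xi^{\rm adv}$ be the retarded and advanced solutions of the linearised equation (2.2) with

$$\xi^m=\chi^m,\qquad \delta_\xi\Lambda_a=-j_a\qquad(\sigma=0). \tag{2.6}$$

To construct them, put $w=\partial_v\xi+\Gamma(\xi,q)$. With $\mathcal R$ the curvature of $\nabla$, the linearised equation becomes

$$\partial_uw=-\Gamma(p,w)+\mathcal R(p,\xi)q,\qquad \partial_v\xi=w-\Gamma(\xi,q). \tag{2.7}$$

For $\chi=0$ the boundary condition is the linearisation of (2.4) with a source,

$$\dot\xi=\rho w+C\xi+P^Tj,\qquad C\xi=(\partial_\xi\rho)q-\rho\,\Gamma(\xi,q). \tag{2.8}$$

A normal source adds terms linear in $\chi$ to the tangential equation.

For the retarded solution, integrate $w$ along $u$, then $\xi$ along the boundary, then $\xi$ along $v$. All these integrals run into the past, so they form a linear Volterra system. Picard iteration gives a unique smooth solution, which depends smoothly on any parameters in $X$. The advanced problem is the time reverse of this one.

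In the triangle $T=\{-2\le u\le v\le2\}$ both solutions depend only on $X|_T$. Both vanish at points where the support of the source lies strictly between $u$ and $v$.

For two solutions of the linearised bulk equation, Green's identity reads

$$\frac{d}{d\tau}\,\omega(\xi,\zeta)=-(\xi^\mu\delta_\zeta\Lambda_\mu-\zeta^\mu\delta_\xi\Lambda_\mu)\big|_{\sigma=0}.$$

Take $\xi=\xi^{\rm ret}$, let $\zeta$ be tangent to phase space, and integrate over $\tau$. We find that

$$V_O=\xi^{\rm ret}-\xi^{\rm adv}\qquad\text{satisfies}\qquad\omega(V_O,\cdot)=-dO .$$

The bracket is therefore $\{O_1,O_2\}=dO_2(V_{O_1})$. It obeys the Jacobi identity because $\omega$ is closed.

At a constant solution $X=x\in Q$, for which we put both ends on $Q$, the solutions in $T$ are

$$\xi^{\rm ret}=\alpha(u)=\Big(P^T\!\!\int_{-2}^u j,\ \chi(u)\Big),\qquad \xi^{\rm adv}=\beta(v)=\Big(P\!\int_v^{2} j,\ \chi(v)\Big). \tag{2.9}$$

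### 2.3 Summary

The bracket is the one induced by the canonical symplectic form once the boundary conditions hold. For every world-sheet metric, the endpoint commutes with all spacelike separated points of the string. The gauge dependent terms at separated points proposed in chapter 2 of [4] are absent from this bracket.

## 3 Noncommutativity to all orders

We now compute iterated brackets. Nilpotent parameters turn this into a finite problem.

### 3.1 Reduction to a constant solution

Let $\mathcal A$ be the commutative algebra generated by $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_k^2=0$. Smooth functions are extended to $\mathcal A$-valued points by Taylor's formula, which terminates. Given a solution $X^{(0)}$ and a list of observables, define $\mathcal A$-valued solutions by

$$X^{(k)}=X^{(k-1)}+\epsilon_kV_{O_k}(X^{(k-1)}). \tag{3.1}$$

We call this step the *insertion* of $O_k$. For any observable $O$,

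$$O(X^{(k)})=O(X^{(k-1)})+\epsilon_k\{O_k,O\}(X^{(k-1)}).$$

Hence, for $i_1<\dots<i_s$,

$$\text{coefficient of }\epsilon_{i_1}\cdots\epsilon_{i_s}\text{ in }O(X^{(n)})=\{O_{i_1},\{\dots\{O_{i_s},O\}\dots\}\}(X^{(0)}). \tag{3.2}$$

By the Jacobi identity, any iterated bracket is a linear combination of such nested ones, with the innermost entry chosen at will.

Consider the observables

$$F_k^\lambda=\int d\tau\,\lambda^{-1}\varphi_k(\tau/\lambda)\,f_k(x(\tau)),$$

which concentrate at $\tau=0$ as $\lambda\to0$. The problem (2.2), (2.6) is scale covariant. An iterated bracket of the $F_k^\lambda$ at $X$ therefore equals the same bracket of the $F_k^1$ at $X(\lambda u,\lambda v)$.

The latter is obtained by solving finitely many Volterra systems on $T$ whose coefficients are smooth in $\lambda$. It thus differs by $O(\lambda)$ from its value at the constant solution $x=X(0,0)$. It remains to find that value.

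### 3.2 Exact solution for separated insertions

Suppose first that $\int\varphi_k=1$ and that the $\varphi_k$ are supported in disjoint closed intervals $I_1<\dots<I_n$. We start from the constant solution and insert some of the $F_k=F_k^1$, in any order, using the parameter $\epsilon_k$ for $F_k$.

Along a line $u=t$, the vector $p$ obeys a linear ordinary differential equation, by (2.2). The same holds for $q$ along $v=t$. The two are related by an invertible matrix at the boundary. So the ideal of $\mathcal A$ generated by their components is constant along the reflected ray through the boundary time $t$.

If $t\notin I_k$, this ray meets the region $u<I_k<v$, which the insertion of $F_k$ leaves unchanged. The ideal therefore vanishes unless $t$ lies in an interval $I_k$ already inserted. In that case it is contained in $\epsilon_k\mathcal A$.

Number the gaps around the intervals by $0,\dots,n$. It follows that $X$ has a constant value $Z_{ij}$ when $u$ is in gap $i$ and $v$ is in gap $j$, for $0\le i\le j\le n$. These values obey two rules.

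**Rectangles.** On $I_k\times I_l$ with $k<l$ we have $p\in\epsilon_k\mathcal A$ and $q\in\epsilon_l\mathcal A$. In the term $\Gamma(p,q)$ we may then evaluate $\Gamma$ at a corner, and $p,q$ on the two sides through that corner, without error. Put

$$\Box(z;z_1,z_2)=z_1+z_2-z-\Gamma_z(z_1-z,\,z_2-z).$$

Integrating (2.2) over the rectangle gives

$$Z_{kl}=\Box(Z_{k-1,l-1};Z_{k,l-1},Z_{k-1,l}),\qquad Z_{k-1,l-1}=\Box(Z_{kl};Z_{k-1,l},Z_{k,l-1}). \tag{3.3}$$

**Boundary triangles.** If $u,v\in I_l$, then $\Gamma(p,q)=0$ because $\epsilon_l^2=0$. Put $z_-=Z_{l-1,l-1}$, $z_+=Z_{ll}$ and $z=Z_{l-1,l}$. Integrating (2.4) gives

$$z_+=z_-+\rho_{z_-}(z-z_-),\qquad z_-=z_++\bar\rho_{z_+}(z-z_+). \tag{3.4}$$

Just before $F_k$ is inserted, $X$ is constant on the triangle over $I_k$, so (2.9) applies there. Writing $L_k=L_{f_k}$ and $R_k=R_{f_k}$, the insertion acts on the array as follows.

1. Keep all entries with $i<k\le j$, and put $z=Z_{k-1,k}$.
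2. Set $Z_{kk}=z+\epsilon_kL_k(z)$ and $Z_{k-1,k-1}=z-\epsilon_kR_k(z)$.
3. Recompute the other entries with $i\ge k$ from the first formulas in (3.3) and (3.4), in increasing order of $i+j$.
4. Recompute the other entries with $j<k$ from the second formulas, in decreasing order of $i+j$.

For a permutation $k_1,\dots,k_n$ of $1,\dots,n$, start from $Z_{ij}=x$ and insert $k_1,\dots,k_{n-1}$ in turn. By (3.2), the corresponding nested bracket equals

$$\big\langle[k_1,[k_2,\dots[k_{n-1},k_n]\dots]]\big\rangle(x)=\text{coefficient of }\epsilon_{k_1}\cdots\epsilon_{k_{n-1}}\text{ in }f_{k_n}(Z_{k_nk_n}). \tag{3.5}$$

This defines $\langle\mathcal L\rangle$ for every multilinear Lie polynomial $\mathcal L$. We call these functions on $Q$ the **endpoint brackets**. They depend on the time order of the insertions and on finitely many derivatives of $E$ and the $f_k$, but on no other feature of the smearing.

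### 3.3 Overlapping insertions

Write $\langle\mathcal L\rangle_s$ for the endpoint bracket when the insertions occur in the time order $s(1),\dots,s(n)$. The appendix shows that overlapping supports produce no contact terms. Combining this with section 3.1 gives the following.

**Result A.** *For every background, every smooth solution $X$, all test functions $\varphi_k$ and every multilinear Lie polynomial $\mathcal L$,*

$$\mathcal L(F_1^\lambda,\dots,F_n^\lambda)(X)=\sum_{s\in S_n}c_s\,\langle\mathcal L\rangle_s\big(X(0,0)\big)+O(\lambda), \tag{3.6}$$

$$c_s=\int_{t_{s(1)}<\dots<t_{s(n)}}\prod_k\varphi_k(t_k)\,dt_k .$$

*At a constant solution there is no error term.*

### 3.4 Summary

All short-time brackets are computed by the finite recursion (3.3)–(3.5). Equal-time brackets are obtained by giving every insertion the same test function, of unit integral. Then $c_s=1/n!$, so the limit is independent of that function.

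## 4 The Jacobi identity and the embedding of the brane

We apply the recursion to two, three and four insertions.

### 4.1 Two and three insertions

A single insertion gives $\langle[1,2]\rangle=L_1f_2=f_1\circ f_2$. The equal-time bracket is therefore

$$\{f_1,f_2\}_\theta=\tfrac12(f_1\circ f_2-f_2\circ f_1),\qquad\theta=\tfrac12(P-P^T).$$

This is the familiar parameter of [1–4], evaluated at the position of the endpoint.

Inserting $1$ and then $2$ gives $L_1L_2f_3$. Inserting $3$ and then $2$ gives $R_3R_2f_1$. Hence

$$\langle[1,[2,3]]\rangle=f_1\circ(f_2\circ f_3),\qquad\langle[[1,2],3]\rangle=(f_1\circ f_2)\circ f_3 .$$

The Jacobi identity then gives $\langle[2,[1,3]]\rangle=-\mathrm{as}(f_1,f_2,f_3)$, where

$$\mathrm{as}(f_1,f_2,f_3)=(f_1\circ f_2)\circ f_3-f_1\circ(f_2\circ f_3).$$

Averaging over the six time orders, we obtain the equal-time double bracket in any background:

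$$\lim_{\lambda\to0}\{F_1^\lambda,\{F_2^\lambda,F_3^\lambda\}\}=\tfrac23\{f_1,\{f_2,f_3\}_\theta\}_\theta+\tfrac16\big[\mathrm{as}(f_3,f_1,f_2)-\mathrm{as}(f_2,f_1,f_3)\big]. \tag{4.1}$$

The last term comes from the two orders in which $F_1$ lies between the other insertions. Its cyclic sum cancels that of the first term, whether or not $\theta$ is a Poisson bivector. The apparent violation of the Jacobi identity arises from taking the inner equal-time limit before the outer bracket.

### 4.2 Four insertions

The brackets so far involve only $E_{ab}$ on $Q$. They coincide with those of a string whose whole target is $(Q,E_{ab})$, which we denote by $\langle\cdot\rangle_Q$. We now compare the two theories for $[3,[2,[1,4]]]$.

After inserting $3,2,1$, the first row of the array is

$$Z_{03}=x,\qquad Z_{0,k-1}=Z_{0k}-\epsilon_kR_k(Z_{0k}).$$

This row lies in $Q$ and is the same in both theories. The remaining entries follow from the first formulas in (3.3) and (3.4). To lowest order, the edges crossing $I_k$ are $\epsilon_kL_k$ in the $u$ direction and $\epsilon_kR_k$ in the $v$ direction.

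Put $K_{kl}=K(L_k,R_l)$. Up to cubic terms, the normal components of the entries are

$$y_{12}=-\epsilon_1\epsilon_2K_{12},\qquad y_{13}=y_{12}-\epsilon_1\epsilon_3K_{13},\qquad y_{22}=0 .$$

On $Q$, both $\Gamma^c_{ab}$ and $\rho$ agree with their intrinsic counterparts. The tangential components in the two theories therefore differ only when a normal edge enters $\Gamma$. This first happens at order $\epsilon=\epsilon_1\epsilon_2\epsilon_3$. Taking tangential parts, the differences are

$$\delta x_{13}=\epsilon\,\Gamma(K_{12},R_3),$$

$$\delta x_{23}=\delta x_{13}-\epsilon\,\Gamma(K_{12},R_3)+\epsilon\,\Gamma(L_2,K_{13})=\epsilon\,\Gamma(L_2,K_{13}),$$

$$\delta x_{33}=\rho\,\delta x_{23}.$$

We apply $df_4$ and use (2.5).

**Result B.** *Endpoint brackets with at most three insertions depend only on the restriction of $E$ to $Q$. With four insertions,*

$$\langle[3,[2,[1,4]]]\rangle-\langle[3,[2,[1,4]]]\rangle_Q=-2\,g\big(K(L_1,R_3),\,K(L_2,R_4)\big). \tag{4.2}$$

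For example, take $B=0$, let $Q$ be a circle of radius $r_0$ in the plane, and let every $f_k$ be arc length. The bracket is then $-2/r_0^2$, whereas a straight line gives zero.

### 4.3 Summary

Branes with the same $\theta$ and the same open string metric can have different endpoint algebras. If $K$ vanishes identically, the recursion never leaves $Q$ and all endpoint brackets are intrinsic. We turn next to the opposite, generic situation.

## 5 Recovering the background from noncommutativity

Call the brane *full* at $x_0$ if the vectors $K(V,W)$ span the normal space there. In our coordinates $\eta_{mn}K^n_{ab}=-\frac12\partial_mE_{ab}$, and these derivatives can be arbitrary. Fullness is therefore generic whenever $\operatorname{codim}Q\le(\dim Q)^2$. This range includes D$p$-branes with $p\ge2$ in ten dimensions.

**Result C.** *Let $(M,E)$ and $(\tilde M,\tilde E)$ contain the same brane $Q$, full at $x_0$ in both. The following are equivalent.*

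1. *Their endpoint brackets agree near $x_0$.*
2. *Near $x_0$, the fields $E$ and $\tilde E$ agree to infinite order along $Q$, after a diffeomorphism that fixes $Q$ pointwise and a gauge transformation whose one-form vanishes on $Q$.*

*If the backgrounds and embeddings are real analytic, the fields then agree in a full neighbourhood of $x_0$.*

The second statement implies the first by (3.5). We prove the converse in four steps.

### 5.1 The normal bundle

Two insertions determine $P$, and hence $E_{ab}$ and all intrinsic brackets. The vectors $L_f$ and $R_f$ range over the whole tangent space. So (4.2) determines the bilinear form $g(K(\cdot,\cdot),K(\cdot,\cdot))$ on $TQ\otimes TQ$.

The map $K$ is onto and the normal metric is nondegenerate, so the radical of this form is $\ker K$. Consequently $K(V,W)\mapsto\tilde K(V,W)$ is a well defined isometry of normal bundles. In particular $\dim M=\dim\tilde M$.

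Choose orthonormal frames that correspond under this isometry, and identify the two spaces through their Fermi coordinates. Both backgrounds now obey (2.3). They have the same $E_{ab}$, $\eta_{mn}$ and $K^m_{ab}$ on $Q$.

### 5.2 Normal observables from tangential brackets

For a tangential source, the Volterra system (2.7), (2.8) gives the boundary value

$$\xi^{\rm ret}(t)=\int_{s<t}U(t,s)\,P^Tj(s)\,ds .$$

Here $U(t,s)$ propagates a vector given at boundary time $s$, with $w=0$ on $u=s$. It is smooth for $s\le t$, and

$$U(s,s)=1,\qquad\partial_tU(t,s)\big|_{t=s}=C(s).$$

For $s<t$, the matrix $U(t,s)P^T$ is the kernel of the bracket of $x(s)$ with $x(t)$. The endpoint path and these two-point brackets therefore determine $C$.

The tangential part of $q$ is $\rho^{-1}\dot x$, and its normal part is $\frac12\eta^{mn}\Lambda_n$. Substituting in (2.8) and using (2.5), we obtain the exact relation

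$$df(C\xi)=df(C_Q\xi)+\Lambda_mK^m(\xi,R_f), \tag{5.1}$$

where $C_Q$ depends only on $E_{ab}$, $x$ and $\dot x$. By fullness, (5.1) can be solved for $\Lambda_m$. All of this also holds for $\mathcal A$-valued solutions.

From now on we use the linear observables $\int(j_ax^a+\chi^m\Lambda_m)\,d\tau$, and we fix $x$ near $x_0$. We claim that *all* iterated brackets of these observables at the constant solution $x$ agree in the two theories. The proof is by induction on the number $r$ of normal entries.

The case $r=0$ follows from the hypothesis and Result A. Assume the claim for at most $r$ normal entries. Apply (3.1) in both theories to a list containing at most $r$ normal observables.

By (3.2), the two resulting solutions have the same endpoint path and the same tangential two-point brackets. By (5.1) they also have the same $\Lambda_m(\tau)$. Using (3.2) again, the nested brackets with one further normal entry in the innermost position agree. The Jacobi identity removes the restriction on its position, which completes the induction.

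### 5.3 Generating a stretched string

For a normal vector $\nu$ at $x$, consider the static geodesic string

$$X_\kappa(u,v)=\big(x,\ \kappa(v-u)\nu\big).$$

For small $\kappa$ it solves (2.2) and the boundary condition at $\sigma=0$ in both theories. Its boundary data are $x(\tau)=x$ and $\Lambda_m=2\kappa\,\eta_{mn}\nu^n$. We show that its Taylor series in $\kappa$ can be produced by insertions.

At the constant solution, (2.9) shows that $V_O$ changes the boundary data according to

$$\delta\dot x=(P+P^T)j,\qquad\delta\Lambda_m=-2\eta_{mn}\dot\chi^n .$$

The matrix $P+P^T=2P^TgP$ is invertible. A source supported in $(-2,-1)$ shifts $\delta x$ on $[-1,1]$ by an arbitrary constant. Hence any smooth variation of $(x,\Lambda_m)$ on $[-1,1]$ can be produced by one insertion.

Take new parameters $e_1,\dots,e_N$ with $e_i^2=0$, and put $\kappa=e_1+\dots+e_N$. We may substitute any nonconstant monomial in the $e_i$ for each $\epsilon_k$, since such a monomial has square zero. This preserves all the equalities of section 5.2.

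Suppose the boundary data on $[-1,1]$ already match those of $X_\kappa$ in degrees below $d$. For each monomial of degree $d$, insert an observable that cancels its coefficient in the error, using that monomial as parameter. Lower degrees are unaffected. After $N$ rounds the boundary data match exactly, in both theories.

These data fix $X$ and $X'$ on the boundary interval. They therefore fix the solution in the triangle $-1\le u\le v\le1$, degree by degree, by d'Alembert's formula. So in each theory the solution there is $X_\kappa$.

The powers $1,\kappa,\dots,\kappa^N$ are linearly independent, and $N$ is arbitrary. We conclude that, for linear observables supported in $(-1,1)$,

$$\{O_1,O_2\}(X_\kappa)\ \text{ has the same Taylor series in the real parameter }\kappa\text{ in both theories.} \tag{5.2}$$

### 5.4 The Taylor series of the background

Put $D=\tilde E-E$. It vanishes on $Q$, and (2.3) gives $D(Y,\cdot)=D(\cdot,Y)=0$. Suppose that along some normal ray

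$$D(x,s\nu)=s^kh+O(s^{k+1}),\qquad k\ge1,\quad h\ne0 .$$

We derive a contradiction with (5.2).

Let $S''$ be the second variation of the action at $X_\kappa$. If one of $\xi,\zeta$ is retarded and the other advanced, integration by parts gives $S''(\xi,\zeta)=\int d\tau\,\zeta^\mu\delta_\xi\Lambda_\mu$. Apply this in each theory and use (2.6). The result is

$$(\tilde S''-S'')(\xi_1^{\rm ret},\tilde\xi_2^{\rm adv})=dO_1(\tilde\xi_2^{\rm adv})-dO_2(\xi_1^{\rm ret}).$$

Put $G_{12}=dO_2(\xi_1^{\rm ret})$. When the two theories coincide, this identity says that $G_{12}=dO_1(\xi_2^{\rm adv})$. Therefore

$$\{O_1,O_2\}=G_{12}-G_{21},\qquad\tilde G_{12}-G_{12}=(\tilde S''-S'')(\xi_1^{\rm ret},\tilde\xi_2^{\rm adv}). \tag{5.3}$$

To evaluate the last expression, write $r=v-u$ and $X=X_\kappa+\xi$. Since $D$ annihilates $Y$, and $Y=\kappa r\nu+\xi^\perp$, we have exactly

$$D_X(p,q)=D_X\Big(p+\frac Yr,\ q-\frac Yr\Big)=D_X\Big(\partial_u\xi+\frac{\xi^\perp}r,\ \partial_v\xi-\frac{\xi^\perp}r\Big).$$

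Both arguments are linear in $\xi$. In the second variation we may thus replace $D_X$ by $\kappa^kr^kh+O(\kappa^{k+1})$.

At $\kappa=0$ the two solutions in (5.3) are $\alpha_1(u)$ and $\beta_2(v)$ of (2.9). Hence $\tilde G_{12}-G_{12}=\kappa^kI_{12}+O(\kappa^{k+1})$, where

$$I_{12}=\iint_{u<v}r^k\Big[h\Big(\dot\alpha_1+\frac{\alpha_1^\perp}r,\ \dot\beta_2-\frac{\beta_2^\perp}r\Big)-\frac{h(\beta_2^\perp,\alpha_1^\perp)}{r^2}\Big]du\,dv. \tag{5.4}$$

A dot here denotes the derivative with respect to the argument.

For $k=1$ the terms in $r^{-2}$ cancel. Indeed, the linear term $c_{mnl}y^l$ of $D_{(mn)}$ is symmetric in $m,n$. The radial condition makes it antisymmetric in $n,l$, so it vanishes. Thus $h_{mn}$ is antisymmetric when $k=1$.

Now integrate (5.4) by parts. There are no boundary terms, since $\alpha_1$ vanishes in the past, $\beta_2$ vanishes in the future, and the powers of $r$ that occur vanish at $r=0$. We find

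$$I_{12}=\iint_{u<v}(v-u)^k\,\hat h\big(\dot\alpha_1(u),\dot\beta_2(v)\big)\,du\,dv,$$

with

$$\hat h_{ab}=h_{ab},\qquad\hat h_{am}=\Big(1+\frac1k\Big)h_{am},\qquad\hat h_{ma}=\Big(1+\frac1k\Big)h_{ma},$$

$$\hat h_{mn}=\Big(1+\frac2k\Big)h_{mn}+\frac{h_{mn}+h_{nm}}{k(k-1)} .$$

The last term is omitted for $k=1$. The map $h\mapsto\hat h$ is injective, as one sees by separating $h_{mn}$ into symmetric and antisymmetric parts.

By (5.2) and (5.3), $I_{12}=I_{21}$ for all sources. First let the support of $O_1$ precede that of $O_2$. Then $I_{21}=0$, and so $I_{12}=0$. Here $\dot\alpha_1=(P^Tj_1,\dot\chi_1)$ and $\dot\beta_2=(-Pj_2,\dot\chi_2)$, with $j_i$ and $\chi_i$ arbitrary. It follows that, for $r>0$,

$$r^k\hat h_{ab}=0,\qquad\partial_r(r^k)\,\hat h_{am}=\partial_r(r^k)\,\hat h_{ma}=0,\qquad\partial_r^2(r^k)\,\hat h_{mn}=0 .$$

This gives $\hat h=0$, except possibly for $\hat h_{mn}$ when $k=1$.

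In that case $\hat h_{mn}$ is antisymmetric. Taking two normal sources with arbitrary supports, we get

$$0=I_{12}-I_{21}=\iint|v-u|\,\hat h\big(\dot\chi_1(u),\dot\chi_2(v)\big)\,du\,dv=-2\int\hat h(\chi_1,\chi_2)\,d\tau .$$

So this block vanishes too, and $h=0$, a contradiction.

Thus $D$ vanishes to infinite order along every normal ray at every $x$ near $x_0$. All its Taylor coefficients in $y$ are therefore zero. For analytic data, the Fermi coordinates and the gauge (2.3) can be chosen analytic, so $D=0$ near $x_0$. This proves Result C.

### 5.5 Summary

For a full brane, the endpoint algebra is a complete local invariant of the Taylor series of the background along the brane. For a hypersurface, fullness means just $K(x_0)\ne0$. On a region where $K=0$ the algebra contains no transverse information, while near any point where $K\neq0$ it contains every transverse derivative of the background.

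## 6 Concluding remarks

We have extended the endpoint bracket of [4] from constant fields to arbitrary metrics, two-forms and nondegenerate branes, and from two insertions to any number. The resulting algebra obeys the Jacobi identity exactly. It detects the embedding at four insertions, and for a full brane it determines the surrounding geometry.

Some condition such as fullness is necessary. Multiplying $M$ by any further manifold, with Dirichlet conditions in the new directions, changes no endpoint bracket. We have not determined exactly what the algebra retains when $K$ is nonzero but fails to span the normal space. Result C also uses the time-ordered brackets, and we do not claim it for their equal-time averages alone.

The results apply to the bosonic endpoint coordinates of the Ramond–Neveu–Schwarz string at solutions with $\psi=0$, in either sector. The action is even in $\psi$, so a bosonic source produces no fermionic response and the sequence (3.1) stays at $\psi=0$. Brackets of the fermions and quantum corrections are not treated here.

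## Appendix: Details of the passage to overlapping insertions

We first prove that, at a constant solution,

$$|\mathcal L(F_1,\dots,F_n)|\le\mathrm{const}\prod_k\|\varphi_k\|_{L^1}. \tag{A.1}$$

By multilinearity we may assume $\|\varphi_k\|_{L^1}\le1$. Call a function on $T$ *controlled* if:

- it is bounded;
- its $u$ derivative is dominated by an integrable function of $u$;
- its $v$ derivative is dominated by an integrable function of $v$.

The bound and the two integrals must be independent of the $\varphi_k$. We show that every coefficient of the solutions (3.1) is controlled, by induction on the insertions and, within each insertion, on the degree in the $\epsilon$'s.

The retarded solution satisfies

$$\partial_u\partial_v\xi=-\Gamma(\partial_u\xi,q)-\Gamma(p,\partial_v\xi)-(\partial_\xi\Gamma)(p,q),$$

with boundary condition

$$\partial_u\xi=(\rho-1)\partial_v\xi+(\partial_\xi\rho)q+\varphi_kP^Tdf_k .$$

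None of $p$, $q$ and $X-x$ has a term of degree zero. The coefficient $\xi_J$ of a given monomial therefore solves

$$\partial_u\partial_v\xi_J=s,\qquad\big(\partial_u\xi_J-(\rho(x)-1)\partial_v\xi_J\big)\big|_{u=v}=s_0 ,$$

where $s$ and $s_0$ involve only $\varphi_k$ and coefficients already controlled.

Each term of $s$ contains one $u$ derivative and one $v$ derivative. Hence $|s|\le\gamma_1(u)\gamma_2(v)$ and $|s_0|\le\gamma_3(\tau)$, with bounded $L^1$ norms. Integration along the null lines gives

$$|\partial_v\xi_J|\le\|\gamma_1\|\,\gamma_2(v),\qquad|\partial_u\xi_J|\le|\rho(x)-1|\,\|\gamma_1\|\,\gamma_2(u)+\gamma_3(u)+\|\gamma_2\|\,\gamma_1(u).$$

One more integration bounds $\xi_J$. The advanced solution is treated in the same way. Equation (3.2) now gives (A.1).

Finally, use a partition of unity with bounded overlap to split each $\varphi_k$ into $O(\delta^{-1})$ pieces supported in intervals of length $\delta$. For terms whose intervals are disjoint, (3.6) holds by section 3.2 and multilinearity.

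There are $O(\delta^{1-n})$ other terms. Each contributes $O(\delta^n)$ to the left side by (A.1), and $O(\delta^n)$ to the right side by the definition of $c_s$. Letting $\delta\to0$ proves (3.6) at the constant solution for arbitrary test functions.
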